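\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\renewcommand{\o}{\mathfrak o}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\V}{\mathcal V}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Sch}{\mathcal S}
\newcommand{\GL}{\operatorname{GL}}
\DeclareMathOperator{\val}{v}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
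\numberwithin{equation}{section}

\begin{document}
\title{Rankin--Selberg integrals and test vectors of prescribed level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ and $\tau$ be generic representations of $\GL_n$ and $\GL_m$,
$n>m$, over a non-archimedean local field. We determine exactly which
functions are the zeta integral of a pair of Whittaker functions of given
congruence level. In particular, the Rankin--Selberg $L$-factor and the naive
factor of Booker, Krishnamurthy and Lee are each a single such integral, at
every level at which $\pi$ and $\tau$ have non-zero fixed vectors. The
Whittaker function of $\tau$ can be chosen independently of $\pi$.
\end{abstract}
\maketitle

\section{introduction}\label{intro}
Let $F$ be a non-archimedean local field, $\o$ its valuation ring,
$\p=\varpi\o$ the maximal ideal and $\F_q$ the residue field. Write
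$G_n=\GL_n(F)$, and let $U_n$ be the upper unitriangular subgroup. Consider
irreducible generic representations $\pi$ of $G_n$ and $\tau$ of $G_m$, with
$m<n$, and a non-trivial additive character $\psi$. To Whittaker functions
$W\in\W(\pi,\psi)$ and $W'\in\W(\tau,\psi^{-1})$ one attaches the
\emph{zeta integral}
\[
\Psi(s;W,W')=\int\limits_{U_m\backslash G_m}
W\!\begin{pmatrix}h&\\&I_{n-m}\end{pmatrix}W'(h)
\|\det h\|^{s-\frac{n-m}2}\,dh.
\]
By \cite{JPSS3}, these integrals span
$\C[q^{\pm s}]L(s,\pi\boxtimes\tau)$, where $L(s,\pi\boxtimes\tau)$ is the
Rankin--Selberg factor. A pair $(W,W')$ whose integral equals that factor is
a \emph{test vector}. Booker, Krishnamurthy and Lee \cite[Theorem~1.1]{BKL}
built from the newforms of $\pi$ and $\tau$ a pair whose integral is the
\emph{naive factor}
\[
L(s,\pi\times\tau)=\prod_{i,j}(1-\alpha_i\gamma_jq^{-s})^{-1},
\]
where $L(s,\pi)=\prod_i(1-\alpha_iq^{-s})^{-1}$ and
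$L(s,\tau)=\prod_j(1-\gamma_jq^{-s})^{-1}$. This may have fewer poles than
$L(s,\pi\boxtimes\tau)$.

In this paper we prescribe the level of $W$ and $W'$ and find all of the
zeta integrals that result. For integers $1\le r\le R$, put
\begin{align*}
K_n(r)&=\{g\in\GL_n(\o):g\equiv I_n\bmod\p^r\},\\
K_n(r,R)&=\{g\in K_n(r):e_ng\equiv e_n\bmod\p^R\},
\end{align*}
where $e_n=(0,\ldots,0,1)$. Thus $K_n(r,r)=K_n(r)$, while $r=0$ would give the
groups of newform theory.

A supercuspidal representation of $G_d$ with a non-zero $K_d(r)$-fixed vector
has a \emph{residual class}, of some degree $f$ (see \S\ref{classes}). It is
a cuspidal representation of $\GL_f(\F_q)$ if $r=1$, and an irreducible
polynomial of degree $f$ over $\F_q$ if $r\ge2$. If $\tau^{K_m(r)}\ne0$, then
sorting the cuspidal support of $\tau$ by residual class gives
$\tau=\tau_1\boxplus\cdots\boxplus\tau_l$. Here $\tau_i$ is a generic
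representation of $G_{m_i}$, and we write $f_i$ for the degree of its class.
We denote conductor exponents by $c(\cdot)$. Our result is as follows.

\begin{theorem}\label{main}
Let $m<n$ and $1\le r\le R$, and let $\psi$ have conductor $\p^r$. Suppose
that $\pi^{K_n(r,R)}\ne0$ and $\tau^{K_m(r)}\ne0$. Then
\[
D_i=m_i\bigl((n-1)r+R\bigr)-c(\pi\boxtimes\tau_i)
\]
is a non-negative multiple of $f_i$. The set of integrals $\Psi(s;W,W')$,
with $W$ fixed by $K_n(r,R)$ and $W'$ fixed by $K_m(r)$, is equal to
\begin{equation}\label{answer}
L(s,\pi\boxtimes\tau)\cdot
\Span_\C\bigl\{q^{-(j_1+\cdots+j_l)s}:0\le j_i\le D_i,\ f_i\mid j_i\bigr\}.
\end{equation}
The whole set is obtained from a single $W'$, which does not depend on $n$,
$\pi$ or $R$.
\end{theorem}

\begin{corollary}\label{cor}
Under the same hypotheses there are $W_1,W_2\in\W(\pi,\psi)^{K_n(r,R)}$
such that, for this $W'$,
\[
\Psi(s;W_1,W')=L(s,\pi\boxtimes\tau)\quad\text{and}\quad
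\Psi(s;W_2,W')=L(s,\pi\times\tau).
\]
\end{corollary}

The hypotheses only ask that vectors of the stated levels exist, so they
cannot be weakened. Every pair $(\pi,\tau)$ satisfies them for suitable $r$
and $R$, and Proposition~\ref{least} says for which. For supercuspidal $\pi$
and $\tau$, for example, there is a test vector of principal level
$r=\lceil\max(c(\pi)/n,c(\tau)/m)\rceil$. The newform of $\tau$, by contrast,
is fixed by $K_m(r)$ only when $r\ge c(\tau)$.

The conductor of $\psi$ is a normalization. If
$d_n=\diag(\varpi^{(n-1)r},\ldots,\varpi^r,1)$, then $W(d_ngd_n^{-1})$ and
$W'(d_mhd_m^{-1})$ are Whittaker functions for a character of conductor $\o$,
with the same zeta integral up to a positive constant. So
Corollary~\ref{cor} contains the existence assertion of
\cite[Theorem~1.1]{BKL}. We do not, however, give a closed formula for our
vectors. The function $W'$ is any generator of $\tau^{K_m(r)}$ under
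$\GL_m(\o)$, and $W_1$ is any solution of the $1+\sum D_i$ linear equations
that match the first coefficients of $\Psi$ and $L$ as series in $q^{-s}$.

Our method is as follows. We twist each $\tau_i$ by an unramified character
with parameter $X_i$, so that the zeta integrals of the given level become
power series in $X_1,\ldots,X_l$. The functional equation bounds the degrees
of their numerators. The main step, Proposition~\ref{shift}, shows that their
span is preserved on removing the terms free of $X_i$ and dividing by
$X_i^{f_i}$. We also show that the numerators have no common zero. Linear
algebra then forces every permitted numerator to occur.

We turn to earlier work. The analogue of Corollary~\ref{cor} for $r=0$, where
$\tau$ is unramified, is the theorem on essential vectors
\cite{JPSS,J1,Mat}. Bounding degrees by the functional equation is a device
of that theory and of Reeder's work on oldforms \cite{Ree}. Karameris
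\cite{Kar} uses it to obtain parahoric test vectors for certain
Iwahori-spherical pairs, and Liu and Zhang \cite{LZ} treat tempered pairs of
conductor one and trivial central character with $m=n-1$. Kurinczuk and
Matringe \cite{KM2} consider discrete series, with $W'$ taken in a larger
Whittaker space. Nelson's problem in \cite{FP} concerns vectors whose
integral is non-zero and has no poles. For $m=n$, cuspidal pairs are treated
in \cite{KM1,Gro} and the naive factor in \cite{Jo}. The groups $K_n(r,R)$
belong to the family introduced in \cite{AKY}.

Finally, in \S\ref{equal} we show that for $m=n$ the space \eqref{answer} is
the span of the integrals of level $r$. In that case we have not proved that
each of its elements is a single integral.

\section{preliminaries}\label{prelim}
Put $K_n=K_n(0)=\GL_n(\o)$. Let $B_n^-$ be the lower triangular subgroup of
$G_n$, let $P_n$ be the stabilizer of $e_n$, and let $N_n$ be the unipotent
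radical of $P_n$. For $j<n$ we embed $G_j$ in the upper left corner of $G_n$,
and write $U_{n,j}$ for the unipotent radical of the standard parabolic
subgroup of type $(j+1,1,\ldots,1)$. For a column $\beta\in F^m$, put
$u(\beta)=\begin{psmallmatrix}I_m&\beta\\&1\end{psmallmatrix}\in N_{m+1}$.
We set $\psi(u)=\psi(\sum u_{i,i+1})$ on $U_n$, and identify $\pi$ with
$\W(\pi,\psi)$. The valuation is $\val$, a bar denotes reduction modulo $\p$,
and $[C]$ denotes averaging over a compact group $C$. A matrix
$\varpi^\lambda=\diag(\varpi^{\lambda_1},\ldots,\varpi^{\lambda_n})$ is
\emph{dominant} if $\lambda_1\ge\cdots\ge\lambda_n$.

We use three standard facts.
\begin{itemize}
\item A non-zero $W\in\W(\pi,\psi)$ has non-zero restriction to $P_n$
\cite{BZ2}.
\item An irreducible generic representation is determined by its cuspidal
support, and is irreducibly induced from essentially square-integrable
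representations, taken in any order \cite[Theorem~9.7]{Zel}.
\item (Jacquet's lemma \cite[Theorem~3.3.3]{Cas}.) If a compact open subgroup
$J$ has an Iwahori factorization with respect to a parabolic subgroup $MN$,
then $\pi^J\to(\pi_N)^{J\cap M}$ is onto.
\end{itemize}

From now on $1\le r\le R$, $\psi$ has conductor $\p^r$, and $J=K_n(r,R)$.
This group is normalized by $P_n\cap K_n$ and has an Iwahori factorization
for each standard parabolic subgroup. Moreover,
\begin{equation}\label{iw}
J=(J\cap U_n)(J\cap B_n^-),\qquad \psi|_{J\cap U_n}=1,\qquad
a^{-1}(J\cap B_n^-)a\subseteq J\ \text{ for dominant }a.
\end{equation}
Let $W\in\pi^J$. Invariance under $J\cap U_n$ shows that
$W(\varpi^\lambda)=0$ unless $\varpi^\lambda$ is dominant. For dominant $a$,
\eqref{iw} gives
\begin{equation}\label{value}
[J]\pi(a)W=[J\cap U_n]\pi(a)W,\qquad \bigl([J]\pi(a)W\bigr)(I_n)=W(a).
\end{equation}

\begin{lemma}\label{howe}
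{\rm(a)} If $\pi^J\ne0$, then $W(I_n)\ne0$ for some $W\in\pi^J$.

{\rm(b)} The character $\psi$ of $U_n\cap K_n$ occurs at most once in
$\pi^{K_n(r)}$.
\end{lemma}
\begin{proof}
(a) A non-zero $W\in\pi^J$ is non-zero at some $\varpi^\lambda k$ with
$k\in P_n\cap K_n$. Apply \eqref{value} to $\pi(k)W$.

(b) This is the usual argument for Howe vectors (cf.~\cite{Rod}). Let
$W\in\pi^{K_n(r)}$ transform by $\psi$, and suppose that $W(h)\ne0$ with
$h\in G_j$, $1\le j<n$. Equivariance under $N_{j+1}\cap K_n$ forces
$e_jh\equiv e_j\bmod\p^r$, so $h\in U_jG_{j-1}K_j(r)$. By descending
induction, $W\ne0$ implies $W(I_n)\ne0$.
\end{proof}

Call a supercuspidal representation $\rho$ of $G_d$ \emph{shallow} if
$\rho^{K_d(r)}\ne0$, and \emph{deep} otherwise. If an irreducible
representation of $G_n$ has a non-zero $K_n(r)$-fixed vector, then so does
the representation induced from its cuspidal support, and hence that support
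is shallow.

\begin{lemma}\label{deep}
For irreducible generic $\pi$, whether $\pi^{K_n(r,R)}\ne0$ depends only on
the multiset of deep members of its cuspidal support. It holds if there are
none.
\end{lemma}
\begin{proof}
We may induce $\pi$ from a generic representation $\pi'\otimes\pi''$ of
$G_{n'}\times G_{n''}$, where $\pi'$ has shallow support and $\pi''$ has deep
support. Jacquet's lemma gives $(\pi')^{K_{n'}(r)}\ne0$, which settles the
case $n''=0$. Otherwise put $J''=K_{n''}(r,R)$. If $(\pi'')^{J''}\ne0$, then
$\pi^J\ne0$, again by Jacquet's lemma.

Conversely, let $v$ be a $J$-fixed function in the induced model, with
$v(k)\ne0$ for some $k\in K_n$. Let $x$ consist of the last $n''$ entries of
$e_nk^{-1}$. Then $v(k)$ is fixed by
$\{g\in K_{n''}(r):xg\equiv x\bmod\p^R\}$, which contains a conjugate of
$J''$.
\end{proof}

The next lemma will turn sums of zeta integrals into single ones.

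\begin{lemma}\label{cyclic}
For irreducible $\tau$, the $K_m$-module $\tau^{K_m(r)}$ is generated by one
vector.
\end{lemma}
\begin{proof}
It suffices to show that each irreducible representation $\sigma$ of $K_m$
occurs in $\tau$ at most $\dim\sigma$ times, that is, that $\tau|_{K_m}$
embeds in $C^\infty(K_m)$. This property passes to subquotients and, by the
Iwasawa decomposition, to parabolically induced representations. So let
$\tau$ be supercuspidal and, after a twist, unitary.

Put $G^0=\{g\in G_m:\|\det g\|=1\}$, with $\vol K_m=1$. As $G_m/F^\times G^0$
is finite cyclic, $\tau|_{G^0}$ is a finite sum of pairwise inequivalent
irreducible representations. They are conjugate under $G_m$, so they have a
common formal degree $\delta$. By \cite[\S6.2, (8.4.1)]{BK}, $\tau$ contains
an irreducible representation of a compact open subgroup $C$ whose
intertwining set meets $G^0$ in $C$. Take a unit vector $v$ of this type in
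one $G^0$-constituent. Then
\[
\delta^{-1}=\int_{G^0}|\langle\tau(g)v,v\rangle|^2\,dg\le\vol C\le1.
\]

Write the $\sigma$-isotypic part of $\tau$ as an orthogonal sum of $\mu$
copies of $\sigma$, each inside one $G^0$-constituent. Let
$v_1,\ldots,v_\mu$ be the vectors in them corresponding to one unit vector
$v_0\in\sigma$. The functions $\sqrt\delta\langle\tau(g)v_j,v_j\rangle$ are
orthonormal in $L^2(G^0)$. The function $\langle\sigma(g)v_0,v_0\rangle$,
extended by zero outside $K_m$, has squared norm $1/\dim\sigma$, and inner
product $\sqrt\delta/\dim\sigma$ with each of them. Bessel's inequality gives
$\mu\le\mu\delta\le\dim\sigma$.
\end{proof}

\subsection{Residual classes}\label{classes}
For a finite-dimensional $\F_q$-space $S$, let $\G(S)$ be $\GL(S)$ if $r=1$,
and the additive group $\End(S)$ if $r\ge2$. In both cases we write its
elements as $1+x$ with $x\in\End(S)$. Then $1+x\mapsto I_m+\varpi^{r-1}x$
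identifies $\G(\F_q^m)$ with $K_m(r-1)/K_m(r)$. The elements for which $x$
preserves a given flag form a \emph{parabolic} subgroup. It maps onto the
product of the groups $\G$ of the graded pieces, so there is a notion of
parabolic induction. For a subspace $T\subseteq S$, put
\[
\R_T=\{1+x\in\G(S):xS\subseteq T\},\qquad\N_T=\{1+x\in\R_T:xT=0\},
\]
so that $\R_T/\N_T=\G(T)$.

A \emph{class} of degree $f$ is an isomorphism class of irreducible cuspidal
representations of $\GL_f(\F_q)$ if $r=1$, and a monic irreducible polynomial
of degree $f$ over $\F_q$ if $r\ge2$. An irreducible representation $\sigma$
of $\G(S)$ has a \emph{support}, which is a formal sum of classes of total
degree $\dim S$. For $r=1$ it is the cuspidal support. For $r\ge2$ we have
$\sigma(1+x)=\psi(\varpi^{r-1}\tr\xi x)$ for some $\xi\in\End(S)$, and the
support is the sum of the irreducible factors of the characteristic
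polynomial of $\xi$. Harish-Chandra theory for $r=1$, and linear algebra for
$r\ge2$, give the following.
\begin{enumerate}
\item[(H1)] Each constituent of the representation parabolically induced from
$\bigotimes\sigma_i$ has as support the sum of the supports of the
$\sigma_i$.
\item[(H2)] If a class $\kappa$ of degree $f$ occurs in the support of
$\sigma$, then for some $T$ of dimension $f$ the space $\sigma^{\N_T}$
contains a representation of $\G(T)$ with support $\kappa$.
\end{enumerate}
A representation is \emph{$\kappa$-primary} if the supports of its
constituents are multiples of $\kappa$.

If $\rho$ is a shallow supercuspidal representation of $G_d$, then
$\rho^{K_d(r)}$ is $\kappa$-primary for one class $\kappa$, the
\emph{residual class} of $\rho$. Indeed, for $r=1$ this space is an
irreducible cuspidal representation of $\GL_d(\F_q)$ \cite[\S6]{MP}. For
$r\ge2$, the strata occurring in it intertwine and so have the same
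characteristic polynomial. That polynomial is a power of an irreducible one,
because a supercuspidal representation contains no split fundamental stratum
(\cite{Kut}; see also \cite[Chapters 2 and 8]{BK}).

Now assume $V=\tau^{K_m(r)}\ne0$, and let $\kappa_1,\ldots,\kappa_l$ be the
distinct residual classes in the cuspidal support of $\tau$. Grouping the
square-integrable factors of $\tau$ by class, we realize $\tau$ as induced
from $\bigotimes\tau_i$, on the standard parabolic subgroup $Q$ of type
$(m_1,\ldots,m_l)$. Elements of $V$ are then functions on $K_m$ with values
in $\bigotimes V_i$, where $V_i=\tau_i^{K_{m_i}(r)}$.

For $S\subseteq\F_q^m$ write $V^S=V^{\N_S}$, and let $\gr_iS\subseteq
\F_q^{m_i}$ be the graded pieces of $S$ for the flag defining $Q$. For
$d=(d_1,\ldots,d_l)$, let $V^S_d$ consist of the functions in $V^S$ supported
on
\[
\{k\in K_m:\dim\gr_i(\bar kS)=d_i\text{ for all }i\}.
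\]
Then $V^S=\bigoplus_dV^S_d$ as a representation of $\G(S)$.

\begin{lemma}\label{mackey}
Every constituent of $V^S_d$ has support $\sum_i(d_i/f_i)\kappa_i$.
\end{lemma}
\begin{proof}
Suppose first that each $V_i$ is $\kappa_i$-primary. By (H1) and Frobenius
reciprocity, so is the representation $V_i^T$ of $\G(T)$, for every
$T\subseteq\F_q^{m_i}$. Let $v\in V^S$, $k\in K_m$ and $S'=\bar kS$. The
function $g\mapsto v(gk)$ on $\R_{S'}$ factors through $\G(S')$. Let
$\mathcal Q\subseteq\G(\F_q^m)$ be the parabolic subgroup defined by $Q$.
Split the flag compatibly with $S'$. We then see that $\N_{S'}\cap\mathcal Q$
maps onto $\prod\N_{\gr_iS'}$, and that $\R_{S'}\cap\mathcal Q$ maps onto the
parabolic subgroup of $\G(S')$ attached to the induced flag. So our function
lies in the representation of $\G(S')$ parabolically induced from
$\bigotimes V_i^{\gr_iS'}$. As $k$ varies over the set defining $V^S_d$,
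these maps embed $V_d^S$ in a sum of such representations, and (H1) applies.

The same argument with $S$ the whole space, applied to the representation
induced from the cuspidal support of $\tau_i$, shows that $V_i$ is indeed
$\kappa_i$-primary.
\end{proof}

Since the $\kappa_i$ are distinct, $V^S_d$ is a sum of isotypic components of
$V$ under $\R_S$. Thus it does not depend on the order of the $\tau_i$, apart
from the labelling, and the projection $p^S_d:V\to V^S_d$ lies in the group
algebra of $\R_S$.

\subsection{Rankin--Selberg $L$-functions}\label{RS}
For $W\in\pi$, $h\in G_m$ and $0\le j\le n-m-1$, put
\[
\phi^j_W(h)=\|\det h\|^{-\frac{n-m}2}\int\limits_{M_{j\times m}(F)}
W\!\begin{pmatrix}h&&\\x&I_j&\\&&I_{n-m-j}\end{pmatrix}dx,
\qquad\phi_W=\phi^0_W.
\]
Write $I(s;\phi,W')=\int_{U_m\backslash G_m}\phi(h)W'(h)\|\det h\|^s\,dh$, so
that $\Psi(s;W,W')=I(s;\phi_W,W')$. Let $w_n$ be the antidiagonal permutation
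matrix, and put $w_{n,m}=\diag(I_m,w_{n-m})$,
$\widetilde W(g)=W(w_n{}^tg^{-1})$ and
$W^\dagger(g)=\widetilde W(gw_{n,m})$. The functional equation
\cite[Theorem~2.7]{JPSS3} gives
\begin{equation}\label{fe}
\frac{I(1-s;\phi_{W^\dagger},\widetilde{W'})}
{L(1-s,\tilde\pi\boxtimes\tilde\tau)}
=\omega_\tau(-1)^{n-1}\epsilon(s,\pi\boxtimes\tau,\psi)
\frac{I(s;\phi_W^{n-m-1},W')}{L(s,\pi\boxtimes\tau)}.
\end{equation}
Here $\omega_\tau$ is the central character. The $L$- and $\epsilon$-factors
are multiplicative with respect to $\boxplus$ \cite[\S9.5]{JPSS3}. Because
$\psi$ has conductor $\p^r$, the $\epsilon$-factor is a non-zero constant
times $q^{-s(c(\pi\boxtimes\tau)-rnm)}$.

\section{the main calculation}\label{mc}
We assume the hypotheses of Theorem~\ref{main}. Let $G_m^+=G_m\cap M_m(\o)$.
Let $\Sch$ be the space of functions on row vectors in $F^m$ that are
supported on $\o^m$ and invariant under translation by $\varpi^r\o^m$. It is
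spanned by the restrictions to $\o^m$ of the characters
$x\mapsto\psi(x\beta)$, $\beta\in\o^m$.

Consider functions $\phi$ on $G_m$ that vanish unless $e_mh\in\o^m$ and
satisfy $\phi(uhk)=\psi(u)\phi(h)$ for $u\in U_m$, $k\in K_m(r)$. Such a
function is supported on the sets $U_maK_m$ with $a\in G_m^+$ dominant. We
call a vector space of such functions \emph{stable} if it is preserved by the
operators
\begin{equation}\label{stable}
\phi\longmapsto\Bigl(h\mapsto\Phi(e_mh)\int_{K_m(r)}\phi(hkg)\,dk\Bigr),
\qquad\Phi\in\Sch,\ g\in G_m^+,
\end{equation}
where $dk$ has total mass $1$. Put
$\phi^*_W(h)=\phi_{W^\dagger}(\varpi^{r-R}h)$, and
\[
\K=\{\phi_W:W\in\pi^J\},\qquad\K^*=\{\phi^*_W:W\in\pi^J\}.
\]

\begin{lemma}\label{spaces}
The space $\K$ is stable, and so is $\K^*$ with $\psi^{-1}$ in place of
$\psi$. Moreover, $\K=\{\phi^j_W:W\in\pi^J\}$ for every $j$.
\end{lemma}
\begin{proof}
We have
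$J\cap U_n=(J\cap U_{n,m})\,u(\varpi^r\o^m)\,(U_m\cap K_m(r))$. The group
$G_m$ normalizes $U_{n,m}$ and fixes its character $\psi$, and
$W(hu(\beta))=\psi(e_mh\beta)W(h)$ for $h\in G_m$. So for $W\in\pi^J$ and
dominant $a\in G_n$, \eqref{value} gives
\begin{equation}\label{hecke}
\bigl([J]\pi(a)W\bigr)(h)=\mathbf1_{\o^m}(e_mh)\int_{K_m(r)}W(hka)\,dk
\qquad(h\in G_m).
\end{equation}
Also, $J$ is normalized by $K_m$ and by $u(\o^m)$. Hence $\K$ is preserved by
right translation under $K_m$, and by multiplication by $\Phi(e_mh)$ for
$\Phi\in\Sch$. Stability now follows from the Cartan decomposition of
$G_m^+$.

Next, $W^\dagger$ runs over the vectors of $\W(\tilde\pi,\psi^{-1})$ fixed by
the group $J^\dagger$ of all $g\in K_n(r)$ such that column $m+1$ of $g-I_n$
vanishes modulo $\p^R$. This group is normalized by $K_m$ and by
$u(\varpi^{R-r}\o^m)$. Thus $\K^*$ is the analogue of $\K$ for $\tilde\pi$
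and $zJ^\dagger z^{-1}$, where $z=\diag(\varpi^{r-R}I_m,I_{n-m})$. The latter
group contains $K_m(r)$, satisfies \eqref{iw}, and has all the properties of
$J$ used above. So $\K^*$ is stable.

The last assertion is the exchange of roots of \cite[\S2.6]{JPSS3}, with
attention to the level. Let $j\ge1$. Let $u^+(\beta)$ be the unipotent matrix
with $\beta\in F^m$ at the top of column $m+j+1$, and $u^-(y)$ the one with
$y\in F^m$ at the start of row $m+j$. For integral $\beta$ and $y$ both
normalize $J$. If $g$ is the matrix in the definition of $\phi^j_W$ and $y$
is the last row of $x$, then $W(gu^+(\beta))=\psi(y\beta)W(g)$. For
$W\in\pi^J$ this confines $y$ to $\o^m$, so $\phi^j_W$ is a positive multiple
of $\phi^{j-1}_{[u^-(\o^m)]W}$. Replacing $W$ by $[u^+(\o^m)]W$ confines $y$
to $\varpi^r\o^m$, so $\phi^j_{[u^+(\o^m)]W}$ is a positive multiple of
$\phi^{j-1}_W$.
\end{proof}

\subsection{Removing the constant term}
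For $X=(X_1,\ldots,X_l)\in(\C^\times)^l$, let $\tau_X$ be induced from
$\bigotimes_i(\tau_i\otimes X_i^{\val\circ\det})$. Unramified twists do not
change residual classes, so segments belonging to different $i$ are never
linked. Hence $\tau_X$ is irreducible and generic. We realize all the
$\tau_X$ on the same space of functions on $K_m$. By Lemma~\ref{howe}, their
Whittaker functionals can be normalized so that they all restrict to one
non-zero functional $\ell$ on $V$. Let $W_{v,X}\in\W(\tau_X,\psi^{-1})$
correspond to $v\in V$, and put $T_X(g)=[K_m(r)]\tau_X(g)|_V$. By
\eqref{value},
\begin{equation}\label{WT}
W_{v,X}(ak)=\ell\bigl(T_X(ak)v\bigr)\qquad(a\text{ dominant},\ k\in K_m).
\end{equation}
Call $g\in G_m^+$ \emph{minuscule} if $\varpi g^{-1}$ is also integral. In
that case $\val(\det g)=\dim\ker\bar g$.

\begin{lemma}\label{T}
Let $g\in G_m^+$ and $S=\ker\bar g$.
\begin{enumerate}
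\item[(a)] $T_X(g)$ is a homogeneous polynomial in $X$ of degree
$\val(\det g)$, and $T_X(g)=\sum_dT_X(g)p^S_d$.
\item[(b)] If $g$ is minuscule and $v\in V^S_d$, then $\tau(g)v\in V$ and
$\tau_X(g)v=X^d\tau(g)v$.
\item[(c)] If $v\in V^S_d$ and $d_i=0$, then $T_X(g)v$ is independent of
$X_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $k\in K_m$, write $kg=bk'$ with $k'\in K_m$ and $b\in Q$, and let
$b_1,\ldots,b_l$ be the diagonal blocks of $b$. Then $b$ is integral,
$\ker\bar b=\bar k'S$, and
\begin{equation}\label{cocycle}
(\tau_X(g)v)(k)=\prod_iX_i^{\val(\det b_i)}\cdot(\tau(g)v)(k).
\end{equation}
Both sides vanish if $v(k')=0$.

(a) The first assertion follows from \eqref{cocycle}. For the second we may
take $g$ dominant. Then $\N_S$ is represented by the matrices
$y=\begin{psmallmatrix}I&\varpi^{r-1}x\\&I\end{psmallmatrix}$ with $x$
integral and first block of size $\dim S$. They satisfy
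$gyg^{-1}\in K_m(r)$, so $T_X(g)=T_X(g)[\N_S]$.

(b) If $g$ is dominant and minuscule, then $g^{-1}K_m(r)g$ lies in the group
generated by $K_m(r)$ and these $y$. By the Cartan decomposition it follows
that $\tau(g)v\in V$ for every minuscule $g$. The matrix $b$ is minuscule,
and so is its restriction to each step of the flag. Hence
$\val(\det b_i)=\dim\gr_i(\ker\bar b)$, which is $d_i$ when $v(k')\ne0$.

(c) By (a) and (b), $T_X(g)=[K_m(r)]\tau(g)\sum_dX^dp^S_d$ for minuscule $g$.
By \eqref{value}, $T_X(aa')=T_X(a)T_X(a')$ for dominant $a$ and $a'$. So
every $T_X(g)$ with $g\in G_m^+$ is a product of operators attached to
minuscule matrices. It follows that $T_X(g)$, as an operator on
$\tau^{K_m(r)}$, does not depend on the order of the $\tau_i$, and we may
assume $i=1$. If $v(k')\ne0$, then $\ker\bar b$ meets the first step of the
flag trivially. Thus $\val(\det b_1)=0$, and \eqref{cocycle} finishes the
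proof.
\end{proof}

For $\phi$ in a stable space and $v\in V$, put
\[
Z(\phi,v)=\int_{U_m\backslash G_m}\phi(h)W_{v,X}(h)\,dh.
\]
By \eqref{WT} and Lemma~\ref{T}(a), this is a well-defined formal power
series in $X$. Its value at $q^{-s}X$ is the expansion of $I(s;\phi,W_{v,X})$
in powers of $q^{-s}$. Write $Y_i=X_i^{f_i}$.

\begin{proposition}\label{shift}
Let $\ZZ$ be the span of the series $Z(\phi,v)$, with $\phi$ in a given
stable space and $v\in V$. Then $\ZZ\subseteq\C[[Y_1,\ldots,Y_l]]$, and for
each $i$ it is preserved by
\[
Z\mapsto Z|_{Y_i=0}\qquad\text{and}\qquad
\partial_i:Z\mapsto\frac{Z-Z|_{Y_i=0}}{Y_i}.
\]
\end{proposition}
\begin{proof}
Fix $i$. It suffices to write each $Z\in\ZZ$ as $Z'+Y_iZ''$, with
$Z',Z''\in\ZZ$ and $Z'$ independent of $X_i$; the first assertion then
follows by iteration.

By stability, we may take $Z=Z(\phi,v)$ with $\phi$ supported where $e_mh$
reduces to a fixed row vector $y\in\F_q^m$, possibly zero. Let
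$C\subseteq\F_q^m$ be the space of columns annihilated by $y$. Let $d(i)$ be
the tuple with $f_i$ in place $i$ and zeros elsewhere. Put
\[
V'=\sum_{T\subseteq C,\ \dim T=f_i}V^T_{d(i)},
\]
and let $V''$ be its orthogonal complement for a $K_m$-invariant inner
product on $V$. Both are preserved by the stabilizer of $C$ in $K_m$, and so
by $\R_S$ for every $S\subseteq C$.

Suppose first that $v\in V''$. If $S\subseteq C$ and $d_i>0$, then
$V''\cap V^S_d=0$. Otherwise, by Lemma~\ref{mackey} and (H2), this
representation of $\G(S)$ would contain a non-zero vector of $V^T_{d(i)}$ for
some $T\subseteq S$, contrary to $V'\cap V''=0$. Thus $p^S_dv=0$. Now if
$\phi(ak)\ne0$, with $a\in G_m^+$ dominant and $k\in K_m$, then the last row
of $\overline{ak}$ is $y$, so $\ker\overline{ak}\subseteq C$. By \eqref{WT}
and Lemma~\ref{T}(a),(c), $Z(\phi,v)$ is independent of $X_i$.

Suppose next that $v\in V^T_{d(i)}$ with $T\subseteq C$. Choose a minuscule
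$g$ with $\ker\bar g=T$, and put $v_1=\tau(g)v$. By Lemma~\ref{T}(b),
$v_1\in V$ and $W_{v,X}(hg)=Y_iW_{v_1,X}(h)$. Therefore
\[
Z(\phi,v)=Y_iZ(\phi_1,v_1),\qquad\text{where }
\phi_1(h)=\int_{K_m(r)}\phi(hkg)\,dk.
\]
The integral row vectors whose reduction annihilates $T$ form the lattice
$\o^mg$. So $\phi(hkg)\ne0$ implies $e_mh\in\o^m$. Hence $\phi_1$ is the
image of $\phi$ under \eqref{stable} with $\Phi=\mathbf1_{\o^m}$, and it lies
in our stable space.
\end{proof}

\subsection{Generation of the fractional ideal}
\begin{proposition}\label{generate}
The integrals $\Psi(s;W,W')$, with $W$ fixed by $J$ and $W'$ fixed by
$K_m(r)$, generate $\C[q^{\pm s}]L(s,\pi\boxtimes\tau)$ as a
$\C[q^{\pm s}]$-module.
\end{proposition}
\begin{proof}
Let $\mathcal I$ be the module that they generate, and let $\pi_0$ be the
$P_n$-submodule of $\pi$ generated by $\pi^J$.

\emph{Step 1: $\Psi(s;W,W')\in\mathcal I$ for all $W\in\pi_0$ and all $W'$.}
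An element of $P_n$ is a scalar multiple of $y\,u(\beta)\diag(h_0,t)k$, with
$y\in U_{n,m}$, $h_0\in G_m$, $k\in P_n\cap K_n$ and $t=\varpi^\nu$,
$\nu_1=0$. Also, $\tau$ is spanned by translates of $V$. So we must consider
\begin{equation}\label{three}
\int\limits_{U_m\backslash G_m}W_0\!\begin{pmatrix}hh_0&\\&t\end{pmatrix}
W_0'(hh')\,\Phi(e_mh)\|\det h\|^{s-\frac{n-m}2}\,dh,
\end{equation}
with $W_0$ fixed by $J$, $W_0'$ fixed by $K_m(r)$, $h'\in G_m$ and
$\Phi(x)=\psi(x\beta)$. Put $\Lambda=\o^mh_0^{-1}$ and
$\Lambda'=\o^m(h')^{-1}$. The first factor vanishes unless $t$ is dominant
and $e_mh\in\Lambda$. It therefore suffices to treat dominant $t$ and an
arbitrary Schwartz function $\Phi$ supported on $\Lambda$.

Let $\mathfrak A\subset M_m(F)$ be the order preserving both $\Lambda$ and
$\Lambda'$. We may average $\Phi$ over the group $1+\varpi^r\mathfrak A$,
since this group fixes the other factors. The orbit of $x\ne0$ is the open
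set $x+\varpi^rx\mathfrak A$. So $\Phi$ becomes a linear combination of
$\mathbf1_\Lambda$ and indicator functions of such orbits. Thus we may assume
that $\Phi$ is supported on an $\mathfrak A$-stable lattice
$\Lambda_0\subseteq\Lambda$ and is invariant under translation by
$\varpi^r\Lambda_0$.

We put the three lattices in a normal form, which is familiar from the
mirabolic affine Grassmannian \cite{FGT}. Choose a basis that splits
$\Lambda$ and $\Lambda'$. Its coordinate projections lie in $\mathfrak A$, so
it splits $\Lambda_0$ too. Rescale the basis, and make it the standard one by
a substitution $h\mapsto hg$, which multiplies \eqref{three} by a unit of
$\C[q^{\pm s}]$. We then have
\[
\Lambda_0=\o^m,\qquad\Lambda=\o^m\varpi^{-\lambda},\qquad
\Lambda'=\o^m\varpi^\mu,\qquad\lambda_i\ge0.
\]
If $\lambda_i<\lambda_j$ and $\mu_i>\mu_j$, then $\varpi^{-1}$ times the
$(i,j)$ matrix unit lies in $\mathfrak A$ but does not preserve $\Lambda_0$,
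which is impossible. So we can order the basis to make both $\varpi^\lambda$
and $\varpi^\mu$ dominant. After translating $W_0$ and $W_0'$ by elements of
$K_m$, we have $h_0=\varpi^\lambda$, $h'=\varpi^{-\mu}$ and $\Phi\in\Sch$.

Now $a=\diag(h_0,t)$ is dominant. The first factor in \eqref{three} is right
invariant under $B_m^-\cap K_m(r)$, and the others are right invariant under
$U_m\cap K_m(r)$. So we may average the first factor over $K_m(r)$. By
\eqref{hecke}, this replaces it by $([J]\pi(a)W_0)(h)$. We may then average
the second factor over $K_m(r)$, and absorb $\Phi$ into the first by
Lemma~\ref{spaces}. Hence \eqref{three} lies in $\mathcal I$.

If $R=r$ then $\pi_0=\pi$, because $G_n=F^\times P_nK_n$, and we are done. In
general, for $0\le j\le m$, let $\Pi_j$ be the space of
$(U_{n,j},\psi)$-coinvariants of $\pi/\pi_0$. It is a representation of
$P_{j+1}$.

\emph{Step 2: $\Pi_j^{K_j(r)}=0$.}
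Let $\sigma$ be the space of $K_j(r)$-fixed vectors in the Jacquet module of
$\pi$ of type $(j,n-j)$. It is a representation of $G_{n-j}$ of finite
length. Put $J'=K_{n-j}(r,R)$. Let $\sigma'$ be a generic irreducible
subquotient of $\sigma$. Up to an unramified twist, its cuspidal support is
that of $\pi$ with some shallow members removed. By Lemma~\ref{deep},
$(\sigma')^{J'}\ne0$, and by Lemma~\ref{howe}(a) this space maps onto
$\sigma'_{U_{n-j},\psi}$. Both functors are exact, so $\sigma^{J'}$ maps onto
$\sigma_{U_{n-j},\psi}$. By Jacquet's lemma, $\pi^J$ maps onto $\sigma^{J'}$.

The $K_j(r)$-fixed part of $(\Pi_j)_{N_{j+1}}$ is a quotient of
$\sigma_{U_{n-j},\psi}$ in which $\pi^J$ has image zero, so it vanishes. For
$j=0$ this says that $\Pi_0=0$. For $j\ge1$ there is an exact sequence
\cite[\S5]{BZ1}
\[
0\to\ind_{P_jN_{j+1}}^{P_{j+1}}(\Pi_{j-1}\otimes\psi)\to\Pi_j
\to(\Pi_j)_{N_{j+1}}\to0.
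\]
Since $G_j=P_jF^\times K_j$, a $K_j(r)$-fixed function in the first term is
determined by its values on $F^\times K_j$, and these values are fixed by
$K_{j-1}(r)$. The claim follows by induction.

Finally, the full ideal is generated by the integrals $\Psi(s;W,W')$ with
$W'$ fixed by $K_m(r)$, and by averaging we may take $W$ fixed by $K_m(r)$ as
well. By Step 2, $W$ has the same image in $\pi_{U_{n,m},\psi}$ as an element
of $\pi_0$. The integral depends only on this image, so Step 1 applies.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}\label{end}
Write $L(s,\pi\boxtimes\tau_i)=A_i(q^{-s})^{-1}$ and $A=\prod_iA_i(X_i)$. Let
$\ZZ$ be the space of Proposition~\ref{shift} for $\K$, and put $\V=A\ZZ$. If
$P=A\,Z(\phi_W,v)$, then
\begin{equation}\label{P}
P(q^{-s}X)=\Psi(s;W,W_{v,X})/L(s,\pi\boxtimes\tau_X).
\end{equation}

We make the same construction on the dual side. The map
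$v\mapsto(k\mapsto v(w_m{}^tk^{-1}))$ does not involve $X$. It identifies
$h\mapsto\tau_X({}^th^{-1})$ with the representation induced from
$\tilde\tau_l,\ldots,\tilde\tau_1$ with parameters $X_l^{-1},\ldots,
X_1^{-1}$. The classes of the $\tilde\tau_i$ are again distinct, of degrees
$f_i$. The functions $\widetilde{W_{v,X}}$ are normalized as required, since
their values $\ell(\tau(w_m)v)$ at the identity do not depend on $X$. So
Proposition~\ref{shift} applies to $\K^*$ and this family, and we obtain
$A_i^*$, $A^*$, $\ZZ^*$ and $\V^*=A^*\ZZ^*$.

For $W\in\pi^J$ and $v\in V$, let $P\in\V$ be attached to $\phi_W^{n-m-1}$,
and $P^*\in\V^*$ to $\phi^*_W$. By Lemma~\ref{spaces}, such elements span
$\V$ and $\V^*$. A central change of variable gives
\[
I(1-s;\phi_{W^\dagger},\widetilde{W_{v,X}})
=\omega_{\tau_X}(\varpi)^{R-r}q^{m(R-r)(1-s)}
I(1-s;\phi^*_W,\widetilde{W_{v,X}}),
\]
and $\omega_{\tau_X}(\varpi)=\omega_\tau(\varpi)\prod X_i^{m_i}$. So
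\eqref{fe} becomes
\[
P(q^{-s}X)=C\prod_i(q^{-s}X_i)^{D_i}\cdot P^*(q^{s-1}X^{-1})
\]
for a constant $C\ne0$. For each $X$, the left side is a polynomial in
$q^{-s}$ and the last factor is a polynomial in $q^s$. Hence the homogeneous
parts of $P$ and $P^*$ of degree greater than $\sum D_i$ vanish. Thus $\V$
and $\V^*$ consist of polynomials, and
\begin{equation}\label{dual}
\V=\{X^DP^*(q^{-1}X^{-1}):P^*\in\V^*\}.
\end{equation}
In particular, their elements have degree at most $D_i$ in $X_i$.

Apply Proposition~\ref{generate} to $\tau_X$ and put $s=0$ in \eqref{P}. This
shows that $\V$ has no common zero in $(\C^\times)^l$. By \eqref{dual},
neither does $\V^*$. We draw three consequences.
\begin{itemize}
\item If $\zeta^{f_i}=1$, then every $P/A$ with $P\in\V$ is invariant under
$X_i\mapsto\zeta X_i$. As there is no common zero, $A_i(X_i)$ divides
$A_i(\zeta X_i)$, so the two are equal. Thus $A_i\in\C[Y_i]$ and
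$\V\subseteq\C[Y_1,\ldots,Y_l]$. The same holds for $A_i^*$ and $\V^*$.
\item By \eqref{dual}, $\delta_i=D_i/f_i$ is then a non-negative integer.
\item By Proposition~\ref{shift}, $\ZZ$ contains a non-zero series
independent of $Y_i$. Multiplying it by $A$ shows that $A_i$ has degree at
most $\delta_i$ in $Y_i$.
\end{itemize}
From now on we use the variables $Y_i$. Let $E$ be the space of polynomials
of degree at most $\delta_i$ in each $Y_i$. We have $\V\subseteq E$, and we
shall prove equality.

First, $\V^*$ has no common zero $y$ in all of $\C^l$. To see this, let
$I=\{i:y_i=0\}$. Choose $P^*\in\V^*$ that remains non-zero after the
substitution $Y_j=y_j$ for $j\notin I$. After this substitution,
$P^*/\prod_{i\in I}A_i^*$ is a power series with a non-zero coefficient, say
at $\prod_{i\in I}Y_i^{j_i}$. That coefficient is the value at $y$ of
$A^*\prod_{i\in I}\partial_i^{j_i}(P^*/A^*)$, which lies in $\V^*$.

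Next, the operators
\[
\Delta_iP=A\,\partial_i(P/A)=\frac{P-A_i\cdot P|_{Y_i=0}}{Y_i}
\]
commute, and they preserve both $E$ and $\V$. If $\V\ne E$, then there is a
non-zero functional $\theta$ on $E$, vanishing on $\V$, such that
$\theta\circ\Delta_i=\eta_i\theta$ for some $\eta\in\C^l$. Since
$\Delta_iY^j=Y^j/Y_i$ whenever $j_i\ge1$, we get
$\theta(Y^j)=\eta^{\delta-j}\theta(Y^\delta)$ for every monomial in $E$. In
particular $\theta(Y^\delta)\ne0$, and the polynomials $Y^\delta P(Y^{-1})$,
$P\in\V$, all vanish at $\eta$. By \eqref{dual} these are the elements of
$\V^*$, up to a rescaling of the variables. This is a contradiction, so
$\V=E$.

Putting $X=(1,\ldots,1)$ in \eqref{P}, we find that the integrals in
Theorem~\ref{main} span \eqref{answer}. Let $W'$ generate $\tau^{K_m(r)}$
under $K_m$, as in Lemma~\ref{cyclic}. For $k\in K_m$ we have
$\Psi(s;W,\tau(k)W')=\Psi(s;\pi(k^{-1})W,W')$, and $k$ normalizes $J$. So
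every element of the span equals $\Psi(s;W,W')$ for a single $W\in\pi^J$.
This proves the theorem.

The space \eqref{answer} contains $L(s,\pi\boxtimes\tau)$. As for the naive
factor, it is the product of the $L(s,\pi\times\tau_i)$. By
\cite[Lemma~2.1]{BKL},
$L(s,\pi\times\tau_i)=P_i(q^{-s})L(s,\pi\boxtimes\tau_i)$ for a polynomial
$P_i$, which necessarily divides $A_i$. If $f_i>1$, then the cuspidal support
of $\tau_i$ contains no character, so $L(s,\tau_i)=1$ and $P_i=A_i$. In every
case $\prod P_i(X_i)\in E$, which proves the corollary.\qed

\subsection{The admissible levels}
We now put the hypotheses of Theorem~\ref{main} in numerical form. For $R=r$,
compare \cite{MY}.

\begin{proposition}\label{least}
Let $\pi$ be irreducible and generic, with cuspidal support $\{\rho_j\}$,
where $\rho_j$ is a representation of $G_{n_j}$. Then $\pi^{K_n(r,R)}\ne0$ if
and only if
\[
R\ge R_0:=r+\sum_j\max\bigl(0,c(\rho_j)-rn_j\bigr).
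\]
\end{proposition}
\begin{proof}
The case $n=1$ is clear. For every $n$ we have
\begin{equation}\label{lower}
\pi^{K_n(r,R)}\ne0\implies c(\pi)\le(n-1)r+R;
\end{equation}
for $n\ge2$ this is Theorem~\ref{main} with $m=1$ and $\tau$ trivial.

Let $n\ge2$. The newform is fixed by $K_n(r,R)$ for large $R$. For
sufficiency, then, we assume that $R>R_0$ and $\pi^J\ne0$, and show that $R$
can be lowered. Put $m=n-1$. Take an irreducible representation of
$\G(\F_q^m)$ whose support is one class of degree $m$, and let $\tau$ be an
irreducible quotient of its compact induction from $K_m(r-1)$ to $G_m$. The
argument of Lemma~\ref{mackey}, applied to the cuspidal support, shows that
$\tau$ is supercuspidal with $f_1=m$. By \eqref{lower}, $c(\tau)\le rm$.

The local Langlands correspondence \cite{LRS,HT} preserves conductors of
pairs. The parameter of a supercuspidal $\rho$ on $G_d$ has the single slope
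$\max(0,c(\rho)/d-1)$. The slopes of a tensor product or determinant are at
most the largest slope of the factors, and a conductor exponent is at most
the dimension plus the sum of the slopes. Therefore
\[
c(\omega_\pi)\le R_0,\qquad
c(\pi\boxtimes\tau)\le m\sum_j\max(c(\rho_j),rn_j)=m\bigl((n-1)r+R_0\bigr).
\]
So $D_1>0$, and some integral in Theorem~\ref{main} is not constant. Hence
$W(g)W'(g)\ne0$ for some $W\in\pi^J$, $W'\in V$ and $g=ak\in G_m^+$, with $a$
dominant and $\ker\bar g\ne0$. As $f_1=m$, Lemmas~\ref{mackey} and \ref{T}(a)
force $\bar g=0$. Thus $W_1=[u(\varpi^{r-1}\o^m)]W$ is a non-zero element of
$\pi^J$. Its translate by $\diag(\varpi I_m,1)$ is fixed by $K_m(r)$, by
$u(\varpi^r\o^m)$, by ${}^tu(\varpi^{R-1}\o^m)$ and by the scalars in
$1+\p^{R-1}$. These groups generate $K_n(r,R-1)$.

For necessity, sufficiency and \eqref{lower} show that $\rho_j$ is deep
exactly when $c(\rho_j)>rn_j$. By Lemma~\ref{deep} we may assume that all the
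$\rho_j$ are deep. None is then an unramified character, so
$c(\pi)=\sum c(\rho_j)$, and \eqref{lower} gives $R\ge R_0$.
\end{proof}

\subsection{Equal ranks}\label{equal}
\begin{theorem}
Let $\pi$ and $\tau$ be irreducible generic representations of $G_n$ with
non-zero $K_n(r)$-fixed vectors. The integrals
\[
\int_{U_n\backslash G_n}W(h)W'(h)\Phi(e_nh)\|\det h\|^s\,dh,
\]
with $W,W'$ fixed by $K_n(r)$ and $\Phi\in\Sch$, span the space
\eqref{answer} with $m=n$ and $R=r$.
\end{theorem}
\begin{proof}
Let $\K$ be the span of the functions $W(h)\Phi_0(e_nh)$, with
$W\in\pi^{K_n(r)}$ and $\Phi_0\in\Sch$. The operator \eqref{stable} replaces
$W$ by $[K_n(r)]\pi(g)W$ and $\Phi_0(x)$ by $\Phi(x)\Phi_0(xg)$, which is
again in $\Sch$. So $\K$ is stable, as is the corresponding space $\K^*$ for
$\tilde\pi$. The functional equation \cite[Theorem~2.7]{JPSS3} has the form
\eqref{fe}, with $(W,\Phi)$ on one side and $(\widetilde W,\widehat\Phi)$ on
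the other, and the Fourier transform for $\psi$ maps $\Sch$ onto itself.

The full ideal of zeta integrals is spanned by the integrals \eqref{three},
with $t$ omitted and $\Phi$ any Schwartz function. Multiplying $h_0$ by a
scalar, we may assume that $\Phi$ is supported on $\Lambda$. Step 1 of
Proposition~\ref{generate} then shows that our integrals generate the ideal.
These are all the facts used in \S\ref{end} to prove that $\V=E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FP}
M.~Abouzaid et al., \emph{First Proof}, arXiv:2602.05192.

\bibitem{AKY}
H.~Atobe, S.~Kondo, and S.~Yasuda, \emph{Local newforms for the general linear
groups over a non-archimedean local field}, Forum Math. Pi \textbf{10} (2022).

\bibitem{BZ1}
I.~N. Bernstein and A.~V. Zelevinsky, \emph{Representations of the group
$GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys
\textbf{31} (1976), no.~3, 1--68.

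\bibitem{BZ2}
I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of
reductive $p$-adic groups. I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10}
(1977), 441--472.

\bibitem{BKL}
A.~R. Booker, M.~Krishnamurthy, and M.~Lee, \emph{Test vectors for
Rankin--Selberg $L$-functions}, J. Number Theory \textbf{209} (2020), 37--48.

\bibitem{BK}
C.~J. Bushnell and P.~C. Kutzko, \emph{The admissible dual of $GL(N)$ via
compact open subgroups}, Ann. of Math. Stud., vol. 129, Princeton University
Press, 1993.

\bibitem{Cas}
W.~Casselman, \emph{Introduction to the theory of admissible representations
of $p$-adic reductive groups}, notes, 1995.

\bibitem{FGT}
M.~Finkelberg, V.~Ginzburg, and R.~Travkin, \emph{Mirabolic affine
Grassmannian and character sheaves}, Selecta Math. (N.S.) \textbf{14} (2009),
607--628.

\bibitem{Gro}
A.~Groutides, \emph{Local newforms, Pa\v{s}k\={u}nas--Stevens Whittaker
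functions, and explicit test vectors for $GL(n)\times GL(n)$},
arXiv:2610.08633.

\bibitem{HT}
M.~Harris and R.~Taylor, \emph{The geometry and cohomology of some simple
Shimura varieties}, Ann. of Math. Stud., vol. 151, Princeton University Press,
2001.

\bibitem{J1}
H.~Jacquet, \emph{A correction to Conducteur des repr\'esentations du groupe
lin\'eaire}, Pacific J. Math. \textbf{260} (2012), 515--525.

\bibitem{JPSS}
H.~Jacquet, I.~I. Piatetski-Shapiro, and J.~Shalika, \emph{Conducteur des
repr\'esentations du groupe lin\'eaire}, Math. Ann. \textbf{256} (1981),
199--214.

\bibitem{JPSS3}
H.~Jacquet, I.~I. Piatetski-Shapiro, and J.~Shalika, \emph{Rankin--Selberg
convolutions}, Amer. J. Math. \textbf{105} (1983), 367--464.

\bibitem{Jo}
Y.~Jo, \emph{The local period integrals and essential vectors},
arXiv:2106.08234.

\bibitem{Kar}
M.~Karameris, \emph{Parahoric spherical Whittaker functions},
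arXiv:2610.40021.

\bibitem{KM2}
R.~Kurinczuk and N.~Matringe, \emph{Extension of Whittaker functions and test
vectors}, Res. Number Theory \textbf{4} (2018), Art.~31.

\bibitem{KM1}
R.~Kurinczuk and N.~Matringe, \emph{Test vectors for local cuspidal
Rankin--Selberg integrals of $GL(n)$, and reduction modulo $\ell$},
arXiv:1501.07587.

\bibitem{Kut}
P.~C. Kutzko, \emph{Towards a classification of the supercuspidal
representations of $GL_N$}, J. London Math. Soc. (2) \textbf{37} (1988),
265--274.

\bibitem{LRS}
G.~Laumon, M.~Rapoport, and U.~Stuhler, \emph{$\mathcal D$-elliptic sheaves
and the Langlands correspondence}, Invent. Math. \textbf{113} (1993),
217--338.

\bibitem{LZ}
D.~Liu and L.~Zhang, \emph{Rankin--Selberg integrals of opposite
conductor-one newforms}, arXiv:2609.11045.

\bibitem{Mat}
N.~Matringe, \emph{Essential Whittaker functions for $GL(n)$}, Doc. Math.
\textbf{18} (2013), 1191--1214.

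\bibitem{MY}
M.~Miyauchi and T.~Yamauchi, \emph{A remark on conductor, depth and principal
congruence subgroups}, arXiv:2107.08130.

\bibitem{MP}
A.~Moy and G.~Prasad, \emph{Jacquet functors and unrefined minimal
$K$-types}, Comment. Math. Helv. \textbf{71} (1996), 98--121.

\bibitem{Ree}
M.~Reeder, \emph{Old forms on $GL_n$}, Amer. J. Math. \textbf{113} (1991),
911--930.

\bibitem{Rod}
F.~Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations},
Lecture Notes in Math., vol. 466, Springer, 1975, 151--171.

\bibitem{Zel}
A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups.
II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 165--210.

\end{thebibliography}
\end{document}
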